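\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\calclayout

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Di}{\,\mathrm{d}}
\newcommand{\dto}{\stackrel{\mathrm{d}}{\longrightarrow}}
\newcommand{\pto}{\stackrel{\mathbb{P}}{\longrightarrow}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Exchanging descendants in random $d$-DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05 (Primary); 60F05, 05C20, 05C80 (Secondary)}

\begin{document}

\begin{abstract}
In a random recursive DAG of out-degree $d$, exchanging one vertex of a possible set of descendants for another multiplies the probability of that set by an explicit factor. From this observation we obtain short proofs of two theorems of Burghart: the asymptotics of the expected number of joint descendants of $n$ and $n+1$, and the threshold $n^{(d-1)/(d+1)}$ for the earliest non-descendant. The same observation gives the limiting distribution of the number of joint descendants, which Janson asked for.
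\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

Let every integer $j\geq 2$ send $d$ arrows to uniformly random vertices of $[j-1]$, all choices being independent. The vertices $1,\dots,n$ and their arrows form the \emph{random recursive $d$-DAG} $G_n$. Multiple arrows are allowed, and vertex $1$ can be reached from every vertex.

The case $d=1$ is the random recursive tree \cite{Drm}. Here we fix $d\geq2$, in which case $G_n$ is a standard model of a random circuit; see \cite{AGM,DJ} for its path lengths and \cite{DL,TM} for its degrees and outputs. Our subject is the set $D_n$ of \emph{descendants} of $n$, which consists of $n$ and all vertices reachable from it by a directed path. Following a question of Knuth, Janson determined its size. Throughout, $\gamma_\theta$ has the gamma density $x^{\theta-1}e^{-x}/\Gamma(\theta)$ on $(0,\infty)$, and
\[
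 \kappa_d:=\frac{(d-1)^{1/d}\pi}{d\sin(\pi/d)}.
\]

\begin{theorem}[Janson \cite{Jan}]\label{thm:Janson}
As $n\to\infty$, we have $n^{-(d-1)/d}|D_n|\dto\kappa_d\,\gamma_{d/(d-1)}^{1/d}$, and all moments converge.
\end{theorem}

Janson went on to ask for
\begin{enumerate}
 \item[(i)] the asymptotic mean and distribution of $|D_n\cap D_{n+1}|$ (\cite[Problem~9.7]{Jan}, for $d=2$);
 \item[(ii)] the position of the first vertex outside $D_n$ (as reported in \cite{Bur}).
\end{enumerate}
Burghart \cite{Bur} (see also the conference paper \cite{BurA}) found the mean in (i) and the order of magnitude in (ii) by following the number of ancestors of a vertex as the graph grows. For the mean, he solves this Markov chain, proves a limit theorem for a class of double sums, and evaluates the limiting integral by analytic continuation of the Beta function. For (ii), he uses in addition a Poisson limit theorem for sources and a coupling of two DAGs.

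We prove both results from one observation: the probability of a given set of descendants is a product of vertex weights, times a factor that depends only on the size of the set. That factor never has to be computed, because it is unchanged when one vertex is exchanged for another. A single exchange gives a first-order linear recursion for the probability of reaching a vertex, together with the bound needed to sum these probabilities. The constant then comes from Euler's integral for $1/(1+x^d)$. Another exchange settles the harder half of (ii).

The whole proof for the mean is in Sections~\ref{sec:exchange} and~\ref{sec:mean}, and Section~\ref{sec:threshold} treats (ii). Section~\ref{sec:law}, on which nothing else depends, answers the distributional part of (i). We use no result of \cite{Bur,BurA,Jan}.

\subsection{Main results}

\begin{theorem}[{Burghart \cite[Theorem~2]{Bur}}]\label{thm:mean}
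For every $d\geq2$, as $n\to\infty$,
\[
 n^{-\frac{d-1}{d}}\,\IE|D_n\cap D_{n+1}|\to
 \kappa_d\left[\frac{2\Gamma\big(\frac{d}{d-1}+\frac1d\big)}{\Gamma\big(\frac{d}{d-1}\big)}
 -\frac{\Gamma\big(\frac{2d}{d-1}+\frac1d\big)}{\Gamma\big(\frac{2d}{d-1}\big)}\right].
\]
\end{theorem}

We obtain the threshold theorem \cite[Theorem~8]{Bur} in a non-asymptotic form.

\begin{theorem}\label{thm:threshold}
For $1\leq m<n$ and $\lambda:=n^{1-d}\sum_{i=1}^m i^d$, we have
\begin{equation}\label{eq:threshold}
 1-\lambda\leq\IP\big([m+1]\subseteq D_{n+1}\big)\leq 4^d/\lambda.
\end{equation}
Consequently, the probability that $[n]\setminus D_n$ meets $[m]$ tends to $0$ if $m=o\big(n^{(d-1)/(d+1)}\big)$, and to $1$ if $m=\omega\big(n^{(d-1)/(d+1)}\big)$.
\end{theorem}

The limiting distribution in (i) was left open in \cite{Bur}, and to our knowledge the next theorem is new.

\begin{theorem}\label{thm:law}
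Let $\gamma'$ and $\gamma''$ be independent copies of $\gamma_{d/(d-1)}$. As $n\to\infty$,
\[
 n^{-\frac{d-1}{d}}|D_n\cap D_{n+1}|\dto
 \kappa_d\Big[(\gamma')^{1/d}+(\gamma'')^{1/d}-(\gamma'+\gamma'')^{1/d}\Big],
\]
and all moments converge.
\end{theorem}

\begin{remark}
Several ingredients have precedents. Burghart deduces the mean of $|D_n\cup D_{n+1}|$ from Theorem~\ref{thm:mean} in \cite[Remark~4]{Bur}; we go in the opposite direction. The product in \eqref{eq:onepoint} below also occurs in his formula for the number of ancestors \cite[Lemma~14]{Bur}, and we take its limit by the same Riemann sum. For $d=2$, the limiting density of descendants, which appears in Lemma~\ref{lem:profile}, goes back to \cite[Section~9]{Jan}. Counting a reachable part up to relabelling, as in Lemma~\ref{lem:product}, is a familiar device for random automata, see \cite{CN}, and our exchange bounds are instances of the usual switching method.
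\end{remark}

\subsection{Notation}

We write $\IN=\{1,2,\dots\}$, $[n]=\{1,\dots,n\}$, $[0]=\emptyset$ and $N:=n^{(d-1)/d}$. Unspecified limits are for $n\to\infty$. We use the standard formulas $\IE\gamma_\theta^a=\Gamma(\theta+a)/\Gamma(\theta)$ and $\IE e^{-t\gamma_\theta}=(1+t)^{-\theta}$ for $a,t\geq0$, as well as Euler's integral
\begin{equation}\label{eq:euler}
 \int_0^\infty\frac{z}{z+x^d}\Di x=c_d\,z^{1/d}\quad(z>0),\qquad c_d:=\frac{\pi}{d\sin(\pi/d)}.
\end{equation}

\section{The Exchange Identity}\label{sec:exchange}

Fix $r\in\IN$. Choose $r$ \emph{seeds} uniformly from $[n]$, independently of each other and of $G_n$, and put
\[
 R_n=R_{n,r}:=\{i\in[n-1]:\text{vertex $i+1$ is a descendant of some seed}\}.
\]
Thus we leave out vertex $1$ and record every other vertex by its number of possible targets. The targets of $n+1$ can serve as $d$ seeds, and then
\begin{equation}\label{eq:DR}
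 D_{n+1}=\{1,n+1\}\cup\{i+1:i\in R_{n,d}\}.
\end{equation}

\begin{lemma}\label{lem:product}
There are numbers $w(0),w(1),\dots$, depending only on $d$ and $r$, such that for all $n\geq1$ and $A\subseteq[n-1]$,
\[
 n^r\,\IP(R_n=A)=\mu(A):=w(|A|)\prod_{i\in A}i^{-d}.
\]
\end{lemma}

\begin{proof}
Let $V=\{1\}\cup\{i+1:i\in A\}$. We have $R_n=A$ exactly when the seeds lie in $V$, the arrows starting in $V$ end in $V$, and every vertex of $V$ can be reached from a seed along these arrows. Regard the seeds, and the arrows at each vertex, as ordered. Every possible choice of the seeds and of the arrows starting in $V$ has probability $n^{-r}\prod_{i\in A}i^{-d}$. The increasing bijection $V\to[|A|+1]$ matches the choices satisfying the three conditions for $V$ with those satisfying them for $[|A|+1]$. Hence their number depends only on $|A|$, $d$ and $r$.
\end{proof}

We call $\mu(A)$ the \emph{weight} of the finite set $A\subseteq\IN$. Only two properties of the weights will be needed, the normalization
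\begin{equation}\label{eq:total}
 \sum_{A\subseteq[n-1]}\mu(A)=n^r\qquad(n\geq1)
\end{equation}
and the \emph{exchange identity}
\begin{equation}\label{eq:exchange}
 \mu\big((A\setminus\{i\})\cup\{j\}\big)=(i/j)^d\,\mu(A)\qquad(i\in A,\ j\notin A).
\end{equation}

\begin{lemma}\label{lem:onepoint}
For all $i,n\in\IN$, we have $\IP(i\in R_n)\leq2^r(N/i)^d$ and
\begin{equation}\label{eq:onepoint}
 \IP(i\in R_n)=\sum_{b=i+1}^n\frac{b^r-(b-1)^r}{n^r}\prod_{\ell=b}^{n-1}\big(1-(i/\ell)^d\big).
\end{equation}
\end{lemma}

\begin{proof}
Both claims are trivial for $n<i$, so let $n\geq i$. Let $u_n:=n^r\,\IP(i\in R_n)$, the total weight of the subsets of $[n-1]$ containing $i$. By \eqref{eq:total}, the sets with maximum $n$ have total weight $(n+1)^r-n^r$. Those containing $i$ contribute $u_{n+1}-u_n$. The others arise bijectively from the sets counted in $u_n$ by exchanging $i$ for $n$. Therefore
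\begin{equation}\label{eq:recursion}
 (u_{n+1}-u_n)+(i/n)^d\,u_n=(n+1)^r-n^r.
\end{equation}
Iterating this from $u_i=0$ gives \eqref{eq:onepoint}. Dropping the nonnegative term $u_{n+1}-u_n$ gives $(i/n)^du_n\leq2^rn^{r-1}$, which is the stated bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:mean}}\label{sec:mean}

Set $Z=Z_r:=(d-1)\gamma_{r/(d-1)}$.

\begin{lemma}\label{lem:profile}
For every $x>0$, we have $\IP\big(\ceil{xN}\in R_n\big)\to\IE\big[Z/(Z+x^d)\big]$.
\end{lemma}

\begin{proof}
Let $i=\ceil{xN}$, and let $U$ have distribution function $u^r$ on $(0,1)$. Then \eqref{eq:onepoint} reads
\[
 \IP(i\in R_n)=\IE\Bigg[\one\{nU>i\}\prod_{\ell=\ceil{nU}}^{n-1}\big(1-(i/\ell)^d\big)\Bigg].
\]
For fixed $U$, the indicator is eventually $1$, the terms $(i/\ell)^d$ are uniformly $O(1/n)$, and their sum is
\[
 \Big(\frac iN\Big)^d\,\frac1n\sum_{\ell=\ceil{nU}}^{n-1}\Big(\frac\ell n\Big)^{-d}\to x^d\,T,
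 \qquad T:=\int_U^1y^{-d}\Di y=\frac{U^{1-d}-1}{d-1}.
\]
By bounded convergence, $\IP(i\in R_n)\to\IE e^{-x^dT}$. Now
\[
 \IP(T>t)=\big(1+(d-1)t\big)^{-r/(d-1)}=\IE e^{-tZ}\qquad(t\geq0),
\]
so $T$ is distributed as an exponential variable with random rate $Z$. Its Laplace transform at $x^d$ is therefore $\IE[Z/(Z+x^d)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
By Lemma~\ref{lem:onepoint}, $\IP(\ceil{xN}\in R_n)$ is at most $\min(1,2^rx^{-d})$, which is integrable on $(0,\infty)$. Dominated convergence and \eqref{eq:euler} give
\begin{equation}\label{eq:mean}
 \frac{\IE|R_{n,r}|}{N}=\int_0^\infty\IP\big(\ceil{xN}\in R_n\big)\Di x
 \to c_d\,\IE Z^{1/d}=\kappa_d\,\frac{\Gamma\big(\frac r{d-1}+\frac1d\big)}{\Gamma\big(\frac r{d-1}\big)}.
\end{equation}

Take two independent groups of $d$ seeds in the same graph $G_n$. They generate two copies $R',R''$ of $R_{n,d}$, and $R'\cup R''$ is a copy of $R_{n,2d}$. Use the first group as the targets of $n+1$. Use the second as the targets of $n+2$, but redirect each of these arrows to $n+1$, independently, with probability $1/(n+1)$. This produces $G_{n+2}$. If no arrow is redirected, then
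\begin{equation}\label{eq:inclexcl}
 |D_{n+1}\cap D_{n+2}|=1+|R'|+|R''|-|R'\cup R''|.
\end{equation}
The exceptional event has probability at most $d/(n+1)$, and both sides always lie in $[n+1]$, so their expectations differ by at most $d$. The theorem follows from \eqref{eq:mean} with $r=d$ and $r=2d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:threshold}}\label{sec:threshold}

Take $r=d$. By \eqref{eq:DR}, the probability in \eqref{eq:threshold} is $P:=\IP([m]\subseteq R_n)$.

\subsection{Lower bound}
Fix $i\in[m]$ and put $v_n:=n^d-u_n=n^d\,\IP(i\notin R_n)$. Then $v_i=i^d$, and \eqref{eq:recursion} gives $v_{k+1}-v_k=(i/k)^du_k\leq i^d$ for $k\geq i$. Hence $v_n\leq ni^d$, and a union bound over $i\in[m]$ yields $1-P\leq\lambda$.

\subsection{Upper bound}
The sets $A$ with $[m]\subseteq A\subseteq[n-1]$ have total weight $n^dP$. In such a set, exchange some $i\in[m]$ for some $j\in\{n,\dots,2n-1\}$. The resulting subset of $[2n-1]$ determines $(A,i,j)$, because $j$ is its maximum and $i$ is the only element of $[m]$ that it misses. By \eqref{eq:total} and \eqref{eq:exchange},
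\[
 (2n)^d\geq n^dP\sum_{i=1}^m\sum_{j=n}^{2n-1}(i/j)^d\geq n^dP\cdot2^{-d}\lambda.
\]
This proves \eqref{eq:threshold}. The threshold statement follows since $\lambda$ lies between $m^{d+1}n^{1-d}/(d+1)$ and $m^{d+1}n^{1-d}$, and the event in question is monotone in $m$. \qed

\section{Proof of Theorem~\ref{thm:law}}\label{sec:law}

We first find the limit of a single set $R_{n,r}$, and then relate the three sets in \eqref{eq:inclexcl}. For a finite set $A\subseteq\IN$ and $t,z\geq0$, write
\[
 \zeta(A):=\Big(\frac{|A|}{c_dN}\Big)^d,\qquad
 X_t(A):=\frac{|A\cap(tN,\infty)|}{N},\qquad
 H_t(z):=\int_t^\infty\frac{z}{z+x^d}\Di x.
\]

\subsection{Higher moments}

\begin{lemma}\label{lem:moments}
For each $r\in\IN$, we have $|R_n|/N\dto c_dZ^{1/d}$ with all moments, and in particular $\zeta(R_n)\dto Z$. Moreover, $X_t(R_n)-H_t(\zeta(R_n))\pto0$ for every $t>0$.
\end{lemma}

By \eqref{eq:DR}, the case $r=d$ contains Theorem~\ref{thm:Janson}.

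\begin{proof}
Put $p(I):=\IP(I\subseteq R_n)$. For distinct $i,j\in[n-1]\setminus I$, the exchange identity gives
\[
 i^d\,\IP\big(I\cup\{i\}\subseteq R_n,\ j\notin R_n\big)=j^d\,\IP\big(I\cup\{j\}\subseteq R_n,\ i\notin R_n\big),
\]
which rearranges to
\[
 (i^d-j^d)\,p(I\cup\{i,j\})=i^dp(I\cup\{i\})-j^dp(I\cup\{j\}).
\]
The random function $h(x):=Z/(Z+x^d)$ satisfies the matching identity
\[
 (x^d-y^d)h(x)h(y)=x^dh(x)-y^dh(y).
\]
Induction on $s$, starting from Lemma~\ref{lem:profile}, thus shows that for distinct $x_1,\dots,x_s>0$,
\begin{equation}\label{eq:spoint}
 p\big(\{\ceil{x_1N},\dots,\ceil{x_sN}\}\big)\to\IE\big[h(x_1)\cdots h(x_s)\big].
\end{equation}

To find a majorant, fix an $s$-set $I\subseteq[n-1]$. In a set $A$ with $I\subseteq A\subseteq[n-1]$, exchange $I$ for an $s$-set $J\subseteq\{n,\dots,2n-1\}$. The result determines $A$ and $J$, so
\[
 (2n)^r\geq n^rp(I)\binom ns\prod_{i\in I}\Big(\frac i{2n}\Big)^d.
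\]
As $\binom ns\geq(n/s)^s$, this gives $p(I)\leq C\prod_{i\in I}(N/i)^d$ with $C=2^r(2^ds)^s$. Applying this to the subset $I\cap(N,\infty)$ instead, we get
\begin{equation}\label{eq:majorant}
 p(I)\leq C\prod_{i\in I}\min\big(1,(N/i)^d\big).
\end{equation}
This bound is trivial if $I\not\subseteq[n-1]$.

Now let $f=a+b\one_{(t,\infty)}$ with real $a,b$. We claim that for every integer $s\geq0$,
\begin{equation}\label{eq:moments}
 \IE\bigg[\Big(\frac1N\sum_{i\in R_n}f(i/N)\Big)^s\bigg]\to\IE\bigg[\Big(\int_0^\infty f(x)h(x)\Di x\Big)^s\bigg].
\end{equation}
We use induction on $s$, the case $s=0$ being trivial. Expand the left-hand side as a sum over $s$-tuples. Tuples with a repeated entry contribute $O(N^{-s}\IE|R_n|^{s-1})$, which is $O(1/N)$ by the induction hypothesis with $f=1$. Write the remaining sum as an integral over $(0,\infty)^s$ by putting $i_k=\ceil{x_kN}$. It tends to the right-hand side by \eqref{eq:spoint}, \eqref{eq:majorant} and dominated convergence.

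The variable $\int fh$ is bounded in absolute value by a constant times $Z^{1/d}$, so its moments determine its law. The method of moments and the Cram\'er--Wold device yield
\[
 \big(|R_n|/N,\ X_t(R_n)\big)\dto\big(c_dZ^{1/d},\ H_t(Z)\big).
\]
Since $H_t$ is continuous, the lemma follows.
\end{proof}

\subsection{Additivity and independence}

\begin{lemma}\label{lem:additive}
For each $n$, let $Q',Q''$ be copies of $R_{n,d}$ and let $S$ be a copy of $R_{n,2d}$, coupled in any way such that $S\subseteq Q'\cup Q''$. Then $\zeta(S)-\zeta(Q')-\zeta(Q'')\pto0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moments}, the triples $(\zeta(S),\zeta(Q'),\zeta(Q''))$ are tight. Let $(Z^*,Z',Z'')$ be any subsequential limit in distribution. Since $X_t(S)\leq X_t(Q')+X_t(Q'')$, the same lemma shows that almost surely
\[
 H_t(Z^*)\leq H_t(Z')+H_t(Z'')\qquad\text{for all }t\in\IN.
\]
As $t\to\infty$, we have $(d-1)t^{d-1}H_t(z)\to z$, and hence $Z^*\leq Z'+Z''$ almost surely. Both sides have mean $2d$, because $\IE Z_r=r$. Thus $Z^*=Z'+Z''$ almost surely for every subsequential limit, which proves the claim.
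\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Let $R',R''$ be as in \eqref{eq:inclexcl}, put $S=R'\cup R''$, and let $V$ be the set of vertices reached from the first group of seeds. Resample all arrows starting in $V$, and define $\widetilde R$ like $R''$, with the same seeds but in the new graph.

The event that $V$ equals a given set depends only on the first group of seeds and on the original arrows starting in that set. Conditionally on $V$, the new graph and the second group of seeds therefore have their original joint law. So $\widetilde R$ is a copy of $R_{n,d}$ independent of $R'$. Furthermore, no arrow of $G_n$ leaves $V$. A path of $G_n$ ending outside $V$ thus avoids $V$ and survives the resampling, which shows that $S\subseteq R'\cup\widetilde R$.

Lemma~\ref{lem:additive} now applies to both pairs $(R',R'')$ and $(R',\widetilde R)$, with the same $S$. Subtracting the two conclusions gives $\zeta(R'')-\zeta(\widetilde R)\pto0$, and consequently
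\[
 \big(\zeta(R'),\zeta(R''),\zeta(S)\big)\dto(d-1)\big(\gamma',\gamma'',\gamma'+\gamma''\big).
\]
Since \eqref{eq:inclexcl} holds with probability tending to $1$, we obtain the asserted convergence in distribution. Finally, $|D_{n+1}\cap D_{n+2}|\leq|R'|+2$ always holds, and every moment of $|R'|/N$ is bounded by Lemma~\ref{lem:moments}. All moments therefore converge by uniform integrability.
\end{proof}

\end{document}
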